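\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\lo}{\mathsf{lo}}

\title{Berge's path partition conjecture for $k\ge\lambda-4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a digraph whose longest path has $\lambda$ vertices. Berge conjectured in 1982 that every path partition of $D$ of minimum $k$-norm is orthogonal to a family of $k$ disjoint stable sets. For arbitrary digraphs this was known for $k\le2$ and for $k\ge\lambda-3$. In this paper, we settle the case $k=\lambda-4$. We also prove the conjecture for $k\ge\lambda-g$, where $g$ is the minimum length of a directed cycle with at least three vertices. Both results follow from one theorem, which restricts only the paths that meet a cycle. The main tool is a procedure that raises the dual variables of a weighted matching problem while keeping the set of enforced arcs acyclic. As a consequence, the conjecture holds for all $k$ in every digraph with $\lambda\le7$.
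\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer. The theorem of Greene and Kleitman \cite{GK} expresses the maximum size of a union of $k$ antichains of a poset as the minimum of $\sum_C\min\{|C|,k\}$ over its partitions into chains $C$. For $k=1$ it is Dilworth's theorem, which Gallai and Milgram \cite{GM} extended to digraphs. Berge \cite{Be} proposed such an extension for every $k$.

A \emph{path partition} $\calP$ of a digraph $D$ is a partition of its vertex set into directed paths. It is \emph{$k$-optimal} if it minimizes the \emph{$k$-norm} $\sum_{P\in\calP}\min\{|P|,k\}$, where $|P|$ is the number of vertices of $P$. A \emph{partial $k$-colouring} is a family of $k$ disjoint, possibly empty, stable sets. It is \emph{orthogonal} to $\calP$ if each $P\in\calP$ meets $\min\{|P|,k\}$ of these sets. Berge's conjecture states that every $k$-optimal path partition has an orthogonal partial $k$-colouring. We refer to \cite{Ha} for its history.

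The conjecture holds for acyclic digraphs \cite{AHH,Ca}, for bipartite digraphs \cite{Be}, and for locally in-semicomplete digraphs \cite{SLSL}. It holds when all paths of $\calP$ have at most $k$ vertices \cite{Be}, and when all have at least $k$ vertices \cite{AH}. Seb\H{o} \cite{Se} obtained further cases for strongly connected digraphs. Recently, Lei, Shi, and Yang \cite{LSY} proved Linial's conjecture \cite{Li}, the numerical consequence of Berge's conjecture which says that $k$ stable sets can cover at least as many vertices as the minimum $k$-norm. Their colouring need not be orthogonal to a given partition, and Berge's conjecture remains open.

For arbitrary digraphs, the known cases lie at the two ends of the range of $k$. Let $\lambda$ be the number of vertices of a longest path of $D$. The case $k=1$ comes from the Gallai--Milgram theorem, and $k=2$ is due to Berger and Hartman \cite{BH08}. The case $k\ge\lambda$ comes from the proof of the Gallai--Roy theorem. Berger and Hartman \cite{BH12} proved the case $k=\lambda-1$, and Herskovics \cite{He} the cases $k=\lambda-2$ and $k=\lambda-3$.

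The purpose of this paper is to settle the next case. We prove a more general statement.

\begin{theorem}\label{thm:main}
Let $D$ be a digraph and $k$ a positive integer. Suppose that, for every cycle $C$ of $D$ with $|C|\ge3$, every path meeting $C$ has at most $k+\max\{4,|C|\}$ vertices. Then every $k$-optimal path partition of $D$ has an orthogonal partial $k$-colouring.
\end{theorem}

Let $g$ be the minimum length of a cycle of $D$ with at least three vertices, with $g=\infty$ if there is none.

\begin{corollary}\label{cor:main}
Berge's conjecture holds for $D$ and $k$ in each of the following cases.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $k\ge\lambda-4$.
\item $k\ge\lambda-g$.
\item $\lambda\le\max\{7,g+3\}$, with $k$ arbitrary.
\end{enumerate}
\end{corollary}

Since $g\ge3$, part (2) contains the theorem of Herskovics as well as the acyclic case. We do not prove the conjecture in full. In particular, the cases $3\le k\le\lambda-5$ remain open for general digraphs.

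In Section \ref{sec:prelim}, we recall how linear programming duality attaches a \emph{potential} to every acyclic subdigraph containing the long paths of an optimal partition (Lemma \ref{lem:dual}). This is the standard approach to the acyclic case; see \cite{Fr,AHH,BH12}.

In Section \ref{sec:circuits}, we read a partial colouring off a potential and identify the arcs whose ends may receive the same colour. Each of them lies on a special cycle. Opening that cycle produces a long path, and this shows that the arc can be enforced at only two levels (Lemma \ref{lem:levels}).

In Section \ref{sec:procedure}, we enforce such arcs one at a time. Each step moves a colour backwards along a path, as in the proof of the Gallai--Milgram theorem and in \cite{BH12}. The difficulty is that the tail of an enforced arc may later rise above its level. We then either raise the level or release the arc, and we show that a released arc is never needed to account for a later conflict (Lemma \ref{lem:key}). The proof of Theorem \ref{thm:main} uses none of the earlier cases of the conjecture.

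\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. Paths and cycles are directed, and a \emph{triangle} is a cycle of length three. We identify a spanning subdigraph with its set of arcs. Throughout, we fix $D$ and $k$ as in Theorem \ref{thm:main}, and a $k$-optimal path partition $\calP$.

\subsection{Long and short paths}

A path of $\calP$ is \emph{long} if it has more than $k$ vertices, and \emph{short} otherwise. Let $L$ and $S$ be the sets of vertices on long and short paths, respectively. For $v\in L$, put
\begin{align*}
\hi(v)&:=\text{the number of vertices before $v$ on its path},\\
\lo(v)&:=k-(\text{the number of vertices after $v$ on its path}).
\end{align*}
Thus the path through $v$ has $k+1+\hi(v)-\lo(v)$ vertices.

\subsection{Potentials}

\begin{definition}
A \emph{potential} is a pair $p=(a,b)$ of integer-valued functions on $V(D)$ with the following properties.
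\begin{enumerate}[label={\rm(P\arabic*)}]
\item $a(v)\ge0$ and $b(v)\le k$ for every $v$.
\item $b(v)\le a(v)+1$ for every $v$, with equality if $v\in S$.
\item If $v_1\cdots v_t$ is a long path, then $a(v_1)=0$, $b(v_t)=k$, and $b(v_i)=a(v_{i+1})$ for $1\le i<t$.
\end{enumerate}
It \emph{satisfies} an arc $uv$ if $b(u)\le a(v)$. It is a \emph{potential of} a subdigraph $G$ if it satisfies all arcs of $G$.
\end{definition}

We write $a_p,b_p$ when $p$ needs to be named. By (P2) and (P3), every potential satisfies
\begin{equation}\label{eq:bounds}
a(v)\le\hi(v)\quad\text{and}\quad b(v)\ge\lo(v)\qquad(v\in L).
\end{equation}

The optimality of $\calP$ is used only through the next lemma.

\begin{lemma}\label{lem:dual}
Every acyclic subdigraph $G$ of $D$ containing the long paths has a potential.
\end{lemma}

\begin{proof}
Form a bipartite graph with two copies $v',v''$ of each of the $N$ vertices $v$ of $D$. It has an edge $u'v''$ of weight $k$ for each arc $uv$ of $G$, and an edge $v'v''$ of weight $k-1$ for each vertex $v$.

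Let $M$ be a matching with $t$ edges of the second kind. Since $G$ is acyclic, the edges of the first kind in $M$ are the arcs of a path partition of $D$. It consists of $t$ one-vertex paths and of $N-|M|$ further paths, one ending at each $v$ with $v'$ uncovered. Its $k$-norm is therefore at most $t+k(N-|M|)=kN-\mathrm{wt}(M)$.

Let $M_0$ consist of the arcs of the long paths and the edges $s's''$ with $s\in S$. Then $kN-\mathrm{wt}(M_0)$ equals the $k$-norm of $\calP$, so $M_0$ has maximum weight. By Egerv\'ary's theorem \cite[Chapter 17]{Sc}, there are nonnegative integers $z(v'),z(v'')$ such that the values at the ends of each edge sum to at least its weight, with equality on $M_0$, and such that $z$ vanishes at the vertices not covered by $M_0$. Take $a(v)=z(v'')$ and $b(v)=k-z(v')$.
\end{proof}

\subsection{Derivations}

The potentials of $G$ are the integer solutions of a system of difference constraints. Let $\Gamma(G)$ be the network whose nodes are the variables $a(v),b(v)$ and the constant $0$, with an edge of weight $d$ from $X$ to $Y$ for each defining inequality $Y\ge X+d$. An equation counts as two inequalities. An arc $uv$ of $G$ gives an edge of weight $0$ from $b(u)$ to $a(v)$. For $s\in S$, the only edge leaving $a(s)$ goes to $b(s)$, and it has weight $1$.

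Suppose that $G$ has a potential. We use the following standard facts \cite[Chapter 8]{Sc}.
\begin{itemize}
\item No closed walk of $\Gamma(G)$ has positive weight.
\item The inequality $Y\ge X+d$ holds for all potentials of $G$ if and only if $\Gamma(G)$ has a walk from $X$ to $Y$ of weight at least $d$. We call such a walk a \emph{derivation} of the inequality.
\item The potentials of $G$ are closed under pointwise maximum and minimum. The least one assigns to $Y$ the maximum weight of a path from $0$ to $Y$.
\end{itemize}

\begin{lemma}\label{lem:shift}
Let $q_0$ be the least potential of $G$. Suppose that some potential of $G$ has $a(y)\ge\ell$, and let $q$ be the least such potential. If $q(Y)>q_0(Y)$ for a variable $Y$, then
\[
Y-a(y)\ge q(Y)-\ell
\]
holds for all potentials of $G$.
\end{lemma}

\begin{proof}
Add to $\Gamma(G)$ an edge of weight $\ell$ from $0$ to $a(y)$. A path of maximum weight from $0$ to $Y$ now has weight $q(Y)$, so it begins with the new edge. The rest of it is the required derivation.
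\end{proof}

\section{Colourings and circuits}\label{sec:circuits}

\subsection{The colouring of a potential}

As in the proof of the Gallai--Roy theorem, choose a maximal acyclic subdigraph of $D[S]$ containing the short paths. Let $B$ consist of this subdigraph, the long paths, and all arcs from $L$ to $S$. Then $B$ is acyclic, since it has no arc from $S$ to $L$. Write $v\preceq w$ if $B$ has a path from $v$ to $w$, allowing $v=w$. By maximality, adjacent vertices of $S$ are comparable under $\preceq$.

Let $E$ be the set of arcs of $D$ whose ends are incomparable, where from each pair of opposite such arcs we keep only one. Every arc of $E$ has its head in $L$. Any two adjacent vertices are comparable or are joined by an arc of $E$.

Given a potential of $B$, we colour each $s\in S$ with $b(s)\in\{1,\dots,k\}$. On each long path and for each $1\le j\le k$, we give colour $j$ to the last vertex $v$ with $a(v)<j$.

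\begin{lemma}\label{lem:colour}
If $v$ has colour $j$, then $a(v)=j-1$ and $b(v)=j$. Moreover, $a(w)\ge j$ and $b(w)\ge j$ for all $w\ne v$ with $v\preceq w$.
\end{lemma}

\begin{proof}
Let $v\in L$. Every later vertex $w$ of its path has $a(w)\ge j$. By (P3), $b\ge j$ at $v$ and at all later vertices. The first assertion now follows from (P2), as it does for $v\in S$. The second extends to vertices of $S$ because $b(s)>a(s)\ge b(x)$ for each arc $xs$ of $B$ with $s\in S$.
\end{proof}

In particular, no vertex has two colours, and distinct comparable vertices never share a colour. Each long path receives all $k$ colours, and the vertices of a short path receive distinct colours. Call an arc of $E$ a \emph{conflict} if its two ends have the same colour. To prove Theorem \ref{thm:main}, it suffices to find a potential of $B$ without conflicts. Note that a conflict $uv$ has $b(u)=a(v)+1$, so a satisfied arc is not a conflict.

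\subsection{Circuits and critical arcs}

Every cycle of $B\cup E$ contains at least two arcs of $E$ and has length at least three.

\begin{definition}
A \emph{circuit} is a cycle of $B\cup E$ that meets each long path either in a subpath or not at all. An arc of $E$ is \emph{critical} if it lies on a circuit.
\end{definition}

The arcs of $E$ on a circuit are exactly those by which it enters the long paths. Hence a circuit meets at least two long paths.

\begin{lemma}\label{lem:circuit}
If a subdigraph of $B\cup E$ contains the long paths and has a cycle, then it has a circuit.
\end{lemma}

\begin{proof}
Take a cycle $Z$ with the fewest arcs of $E$. Let $P$ be a long path meeting $Z$, and let $y$ and $x$ be the first and last vertices of $P$ on $Z$. Suppose that the part of $Z$ from $y$ to $x$ contains an arc of $E$. Replacing this part by the subpath of $P$ from $y$ to $x$ gives a closed walk, and hence a cycle, with fewer arcs of $E$. So the part lies in $B$, and it is that subpath of $P$.
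\end{proof}

Let $G_0$ consist of $B$ and the arcs of $E$ that are not critical. By Lemma \ref{lem:circuit}, $G_0$ is acyclic, and it stays acyclic when any one arc of $E$ is added. Let $\calQ$ be the set of potentials of $G_0$, and let $p_\emptyset$ be its least element.

\medskip\noindent
\textbf{Convention.} For an arc $e=uv$ of $E$, we write
\[
b(e):=b(u),\quad a(e):=a(v),\quad \hi(e):=\hi(v),\quad m(e):=b_{p_\emptyset}(u).
\]
Thus $e$ is satisfied if and only if $b(e)\le a(e)$. We always have $a(e)\le\hi(e)$, and $b(e)\ge m(e)$ on $\calQ$.
\medskip

The hypothesis of Theorem \ref{thm:main} enters only in the following lemma.

\begin{lemma}\label{lem:levels}
Let $e=uv$ be an arc of $E$ on a circuit $Z$. Let $x$ be the last vertex of $L$ before $v$ on $Z$, and let $r$ be the number of vertices of $Z$ strictly between $x$ and $v$. Then
\[
m(e)\ge\hi(e)-1.
\]
If equality holds, then $Z$ is a triangle and $\lo(x)+r=\hi(e)-1$.
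\end{lemma}

\begin{proof}
The vertices $v$ and $x$ lie on different long paths. The vertices before $v$ on its path and the vertices after $x$ on its path avoid $Z$. Follow the path of $v$ from its beginning to $v$, then $Z$ from $v$ to $x$, and then the path of $x$ to its end. This is a path of $D$ meeting $Z$, so
\[
\hi(v)+(|Z|-r)+(k-\lo(x))\le k+\max\{4,|Z|\}.
\]
The $r$ vertices between $x$ and $v$ lie in $S$ and are entered by arcs of $B$. Together with \eqref{eq:bounds}, this gives
\[
m(e)\ge\lo(x)+r\ge\hi(e)+|Z|-\max\{4,|Z|\}.
\]
The right-hand side is $\hi(e)$ if $|Z|\ge4$, and $\hi(e)-1$ if $|Z|=3$.
\end{proof}

\begin{definition}
A vertex $y\in L$ is \emph{firm} if $b(y)\ge a(y)$ holds on $\calQ$. A critical arc $e=uv$ is a \emph{seed} if
\begin{itemize}
\item $m(e)=\hi(e)-1$,
\item $v$ lies on a long path with $k+2$ vertices, and
\item $u$ lies in $S$ or on a long path with $k+3$ vertices.
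\end{itemize}
\end{definition}

\begin{lemma}\label{lem:seeds}
The union of $G_0$ and the set of seeds is acyclic.
\end{lemma}

\begin{proof}
Otherwise there is a circuit all of whose arcs in $E$ are seeds. By Lemma \ref{lem:levels} it is a triangle, so it has at most one vertex in $S$. Hence one of its seeds has its tail on a long path, which has $k+3$ vertices. The circuit enters this path by a seed, so the path has $k+2$ vertices, a contradiction.
\end{proof}

\begin{example}\label{ex:triangle}
Let $k=3$. For $i=1,2,3$, take a path $x_ix_i'v_iy_iy_i'$ and a vertex $s_i$ with arcs $x_i's_i$ and $s_iy_i$. Add the triangle $v_1v_2v_3$. Then $\lambda=7=k+4$. Let $\calP$ consist of the three five-vertex paths and the three vertices $s_i$; its $3$-norm is $12$.

Any path partition omits an arc of the triangle, say $v_3v_1$. All other arcs are satisfied by a potential with $b(v_i)=b(s_i)=i$ and $a(v_i)=a(s_i)=i-1$. The sum of $b-a$ over any path $P$ of the partition is at most $\min\{|P|,3\}$, and its sum over all vertices is $12$. Hence $\calP$ is $3$-optimal.

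The critical arcs are those of the triangle, and each has $m(e)=1=\hi(e)-1$. The arcs at $s_i$ force $b(v_i)=a(v_i)+1$ on $\calQ$. Thus each $v_i$ is firm, and no element of $\calQ$ satisfies all three critical arcs.
\end{example}

\section{Removing the conflicts}\label{sec:procedure}

\subsection{The procedure}

We assign \emph{levels} $\ell(e)$ to some critical arcs $e$. Such an arc is \emph{low} if $\ell(e)=\hi(e)-1$, and \emph{high} if $\ell(e)=\hi(e)$. Let $p_e$ be the least element of $\calQ$ with $a(e)\ge\ell(e)$. For a set $X$ of arcs with levels, let $p_X$ be the pointwise maximum of $p_\emptyset$ and the $p_e$ with $e\in X$.

The arcs with levels are divided into a set $H$ of \emph{held} arcs and a set $F$ of \emph{released} arcs. The \emph{current potential} is $p:=p_{H\cup F}$. An arc $f\in H$ is \emph{overtaken} if $b_p(f)>\ell(f)$.

\begin{procedure}\label{proc}
Let $H$ be the set of seeds, each of them low, and let $F=\emptyset$.
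\begin{enumerate}
\item[\textbf{Step 1.}] If no arc of $H$ is overtaken, go to Step 2. Otherwise choose an overtaken arc $f$. If its head is firm, \emph{promote} $f$ by increasing $\ell(f)$ by one. If not, \emph{release} $f$ by moving it from $H$ to $F$. Repeat Step 1.
\item[\textbf{Step 2.}] If $p$ has no conflict, stop. Otherwise choose a conflict $e$ and \emph{insert} it: put $e$ in $H$, remove it from $F$ if it is there, and set $\ell(e):=b_p(e)$. Return to Step 1.
\end{enumerate}
\end{procedure}

An arc inserted from $F$ has $b_p(e)=a_p(e)+1$, which exceeds its old level. Thus levels never decrease, and neither does $p$.

\begin{example}
In Example \ref{ex:triangle} there are no seeds, and $v_1,v_2,v_3$ start with colour $1$. Inserting $v_1v_2$ gives $v_2$ colour $2$. Inserting $v_3v_1$ then gives $v_1$ colour $2$, so $v_1v_2$ is overtaken. It is promoted, and the procedure stops with colours $2,3,1$ on $v_1,v_2,v_3$.
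\end{example}

\begin{definition}
A \emph{certificate} of $e\in H$ is a sequence $h_0,\dots,h_n=e$ of distinct arcs of $H$ such that $h_1,\dots,h_n$ are high, $m(h_0)\ge\ell(h_0)$, and
\[
b(h_i)-a(h_{i-1})\ge\ell(h_i)-\ell(h_{i-1})\quad\text{on $\calQ$}\qquad(1\le i\le n).
\]
\end{definition}

We will prove that the following hold throughout Procedure \ref{proc}.
\begin{enumerate}[label={\rm(I\arabic*)}]
\item $G_0\cup H$ is acyclic. Each $e\in H\cup F$ is critical, it is low or high, and $p_e$ exists. Each low arc has $m(e)=\ell(e)$, and each arc of $F$ is low.
\item Each arc of $H$ has a certificate, which is chosen when the arc receives its current level.
\item $b_p(e)=b_{p_H}(e)$ for every $e\in H$.
\item If $e\in H\cup F$ has head $y$ and has not been promoted, then $a_p(w)\ge\ell(e)$ and $b_p(w)\ge\ell(e)$ whenever $y\preceq w$.
\end{enumerate}

These statements hold at the start. Lemmas \ref{lem:seeds} and \ref{lem:dual} give (I1). Each seed is its own certificate, and (I3) is trivial. A seed with head $y$ has level $\hi(y)-1=\lo(y)$, so (I4) follows from \eqref{eq:bounds}.

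In the next two subsections we assume that (I1)--(I4) have held so far. We use two consequences repeatedly. First, by Lemma \ref{lem:levels}, every circuit through an arc that is or has been low is a triangle. Second, induction along certificates shows that every potential $q$ of $G_0\cup H$ has $a_q(e)\ge b_q(e)\ge\ell(e)$ for all $e\in H$. Hence
\begin{equation}\label{eq:above}
q\ge p_H\quad\text{for every potential $q$ of $G_0\cup H$}.
\end{equation}

\subsection{Overtaken arcs}

\begin{lemma}\label{lem:overtaken}
Let $f\in H$ be overtaken.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The arc $f$ is low, and $b_p(f)=\ell(f)+1$.
\item $b_{p_f}(e)=m(e)$ for every $e\in H$.
\item The arc $f$ belongs to no certificate other than its own.
\item There is $h\in H\setminus\{f\}$ such that $b(f)-a(h)\ge\ell(f)+1-\ell(h)$ on $\calQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a potential of $G_0\cup H$. By (I3) and \eqref{eq:above},
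\[
\hi(f)\ge a_q(f)\ge b_q(f)\ge b_p(f)\ge\ell(f)+1,
\]
which proves (1).

If $b_{p_f}(e)>m(e)$, then $b_{p_f}(e)\ge\hi(e)$ by Lemma \ref{lem:levels}. Lemma \ref{lem:shift} gives $b_q(e)\ge\hi(e)+a_q(f)-\ell(f)>\hi(e)$. This is impossible because $q$ satisfies $e$, and (2) follows.

If $f$ is followed in a certificate by an arc $e$, then $e$ is high. Again $b_q(e)\ge\hi(e)+a_q(f)-\ell(f)>\hi(e)$, which proves (3).

Finally, $b_{p_H}(f)=\ell(f)+1>m(f)$, so $b_{p_h}(f)=\ell(f)+1$ for some $h\in H$. By (2), $h\ne f$. Now (4) follows from Lemma \ref{lem:shift}.
\end{proof}

It follows that Step 1 preserves the invariants. If $f$ is promoted, the potential $q$ above shows that the new $p_f$ exists. The certificate of $h$ followed by $f$ is a certificate of $f$, and no other certificate is affected. Both $p$ and $p_H$ are replaced by their maximum with the new $p_f$, so (I3) persists. If $f$ is released, then (I2) persists by (3), and (I3) persists by (2).

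When $f$ is released, we keep as its \emph{record} the certificate $h_0,\dots,h_n$ of the arc $h$ in (4), together with the levels $\ell_i:=\ell(h_i)$ at that moment. The record has the following properties.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $G_0\cup\{h_0,\dots,h_n,f\}$ is acyclic.
\item We have $m(h_0)\ge\ell_0$, and the following hold on $\calQ$:
\[
b(h_i)-a(h_{i-1})\ge\ell_i-\ell_{i-1}\quad(1\le i\le n),\qquad
b(f)-a(h_n)\ge\ell(f)+1-\ell_n.
\]
\item At every later time, $b_{p_H}(h_i)\ge\ell_i$ for all $i$. If $n\ge1$, or if $h_0$ was high, then all $h_i$ remain in $H$ with levels $\ell_i$.
\end{enumerate}
The second assertion of (R3) holds because, by Lemma \ref{lem:overtaken}, no member of the certificate of a high arc is ever overtaken. The first holds for $i=0$ since $m(h_0)\ge\ell_0$. For $i\ge1$ it follows from (R2) and $a_{p_H}(h_{i-1})\ge\ell_{i-1}$.

\subsection{Inserted arcs}

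In this subsection no arc of $H$ is overtaken, and $e=uv$ is a conflict of $p$ whose ends have colour $j$. The potential $p$ satisfies $G_0\cup H$, so $e$ is critical and $e\notin H$.

\begin{lemma}\label{lem:acyclic}
The digraph $G_0\cup H\cup\{e\}$ is acyclic.
\end{lemma}

\begin{proof}
Otherwise it has a circuit $Z$, and $Z$ contains $e$. Let $f_1,\dots,f_n$ be the other arcs of $E$ on $Z$, in their order after $e$. They belong to $H$, and $n\ge1$. Write $f_i=x_iy_i$ and $x_{n+1}=u$. Then $v\preceq x_1$ and $y_i\preceq x_{i+1}$.

By Lemma \ref{lem:colour}, $b_p(x_1)\ge j$. We claim that if $b_p(x_i)\ge j$ and $i\le n$, then $a_p(x_{i+1})\ge j$, and also $b_p(x_{i+1})\ge j$ if $i<n$. Since $f_i$ is not overtaken, $\ell(f_i)\ge j$. If $f_i$ has not been promoted, the claim follows from (I4).

If $f_i$ has been promoted, then $y_i$ is firm, so $b_p(y_i)\ge a_p(y_i)\ge j$. This proves the claim when $x_{i+1}=y_i$. Otherwise, since $Z$ is a triangle, $y_ix_{i+1}$ is an arc of $B$ and $i=n=1$. In this case $a_p(x_{i+1})\ge b_p(y_i)\ge j$.

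The claim yields $a_p(u)\ge j$. This contradicts Lemma \ref{lem:colour}, as $u$ has colour $j$.
\end{proof}

If no critical arc has $m(e)=\hi(e)-1$, then $F$ is always empty and the next lemma is trivial. This is the situation in Corollary \ref{cor:main}(2). The work below is needed for $k=\lambda-4$.

\begin{lemma}\label{lem:key}
We have $b_{p_H}(e)=j$.
\end{lemma}

\begin{proof}
Suppose that $b_{p_H}(e)<j=b_p(e)$. Then $j>m(e)$, so $j\ge\hi(e)$ by Lemma \ref{lem:levels}. There is $f\in F$ with $b_{p_f}(e)=j$, and Lemma \ref{lem:shift} gives
\begin{equation}\label{eq:tie}
b(e)-a(f)\ge j-\ell(f)\quad\text{on $\calQ$}.
\end{equation}
Let $h_0,\dots,h_n$ and $\ell_0,\dots,\ell_n$ be the record of $f$.

We first build a walk from $0$ to $b(e)$ of weight greater than $\hi(e)$.
\begin{itemize}
\item If $j>\hi(e)$, begin with a derivation of $b(f)\ge\ell(f)$ in $\Gamma(G_0)$.
\item If $j=\hi(e)$, begin with derivations in $\Gamma(G_0)$ of the inequalities in (R2), joined by the edges of $h_0,\dots,h_n$. This gives a walk from $0$ to $b(f)$ of weight at least $\ell(f)+1$.
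\end{itemize}
In either case, continue with the edge of $f$ and a derivation of \eqref{eq:tie} in $\Gamma(G_0)$. By (R1) and Lemma \ref{lem:dual}, no closed subwalk has positive weight. Deleting closed subwalks, we obtain a path $W$ from $0$ to $b(e)$ of weight greater than $\hi(e)$. If the edge of $f$ or of some $h_i$ survives, then the deletions do not decrease the weight of the part following that edge.

Let $G$ consist of the long paths, the arcs whose edges occur in $W$, and $e$. A potential of $G$ would have $a(e)\ge b(e)>\hi(e)$, so there is none. By Lemmas \ref{lem:dual} and \ref{lem:circuit}, $G$ has a circuit $Z$. By (R1), $Z$ contains $e$. The other arcs of $E$ on $Z$ are critical, so they are among $f,h_0,\dots,h_n$, and their edges occur in $W$. By Lemma \ref{lem:acyclic}, one of them lies in $F$. Hence $Z$ is a triangle.

We need one observation. Let $h\in F$ be an arc of $Z$ with head $y$, and suppose that $e$ is the next arc of $E$ on $Z$. Then either $u=y$ or $yu\in B$. By (I4) we have $a_p(u)\ge\ell(h)$, that is,
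\begin{equation}\label{eq:higher}
j\ge\ell(h)+1.
\end{equation}
Let the part of $W$ after the edge of $h$ have weight $d$. Then every potential satisfying the arcs used in this part has
\begin{equation}\label{eq:length}
b(y)-a(y)\ge
\begin{cases}
d&\text{if }u=y,\\
d-1&\text{if }u\ne y.
\end{cases}
\end{equation}
This is clear if $u=y$. If $u$ follows $y$ on a long path, use $b(y)=a(u)\ge b(u)-1$. If $u\in S$, then the edge of $yu$ occurs in $W$. The only edge leaving $a(u)$ goes to $b(u)$, so $W$ ends with the nodes $b(y),a(u),b(u)$, and its last two edges have total weight $1$.

There are three cases.

\smallskip
\emph{Case 1: $f$ lies on $Z$, and $e$ is the next arc of $E$ on $Z$.}
Take $h=f$. The part of $W$ after $f$ lies in $\Gamma(G_0)$, and $d\ge j-\ell(f)\ge1$ by \eqref{eq:higher}. So the head of $f$ is firm by \eqref{eq:length}. But then $f$ would not have been released.

\smallskip
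\emph{Case 2: $f$ lies on $Z$, and $e$ is not the next arc of $E$ on $Z$.}
The arcs of $Z$ are then $f=vy$, $h_i=yu$, and $e=uv$, for some $y$ and $i$. Since $f$ was overtaken, $j=b_p(v)>\ell(f)$. Thus \eqref{eq:tie} and (P2) give
\[
a(u)\ge b(u)-1\ge a(y)\quad\text{on $\calQ$}.
\]
Suppose that $\ell_i\le\ell(f)$. By (R2), every potential of $G_0\cup\{h_0,\dots,h_n\}$ has
\[
b(f)\ge a(u)+\ell(f)+1-\ell_i>a(y)=a(f),
\]
so none of them satisfies $f$. This contradicts (R1) and Lemma \ref{lem:dual}. Therefore $\ell_i>\ell(f)$. By (R3), $b_{p_H}(y)\ge\ell(f)+1$, and so $a_{p_H}(f)\ge\ell(f)$. Now \eqref{eq:tie} gives $b_{p_H}(e)\ge j$, contrary to our assumption.

\smallskip
\emph{Case 3: $f$ does not lie on $Z$.}
Then some $h_i$ on $Z$ belongs to $F$. The edge of $h_i$ occurs in $W$, so $j=\hi(e)$. By (R3), $n=0$. The arcs of $E$ on $Z$ are thus $e$ and $h:=h_0$, and $\ell(h)=\ell_0$. Let $y$ be the head of $h$.

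The part of $W$ after $h$ lies in $\Gamma(G_0\cup\{f\})$, and $G_0\cup\{f\}$ has a potential. By \eqref{eq:higher}, the weight of this part satisfies
\[
d\ge(\ell(f)+1-\ell(h))+(j-\ell(f))=j+1-\ell(h)\ge2.
\]
Comparing \eqref{eq:length} with (P2), we find that $u\ne y$ and $j=\ell(h)+1$. So $h=vy$ and $yu\in B$. Since $h$ is low, we obtain
\[
\hi(v)=j=\hi(y).
\]

We have $m(h)=\hi(h)-1$ by (I1), and $m(e)=\hi(e)-1$ because $m(e)<j$. Apply the equality case of Lemma \ref{lem:levels} to both arcs on $Z$. For $h$ it gives $\lo(v)=j-1$. For $e$ it gives $\lo(y)+1=j-1$, whether $u$ lies in $S$ or follows $y$ on its path. Hence the path of $v$ has $k+2$ vertices, and the path of $y$ has $k+3$ vertices.

It follows that $e$ is a seed and that $h$ is not. As $e$ is a seed, $a_p(v)\ge j-1$ has held from the start. As $h$ is not, it received its level $j-1$ in Step 2. At that moment its tail $v$ had colour $j-1$, so $a_p(v)=j-2$. This contradiction completes the proof.
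\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have seen that (I1)--(I4) hold at the start and are preserved by Step 1. Consider the insertion of a conflict $e$ of colour $j$ in Step 2.

By Lemmas \ref{lem:acyclic} and \ref{lem:dual}, $G_0\cup H\cup\{e\}$ has a potential $q$. By \eqref{eq:above} and Lemmas \ref{lem:key} and \ref{lem:levels},
\[
\hi(e)\ge a_q(e)\ge b_q(e)\ge b_{p_H}(e)=j\ge m(e)\ge\hi(e)-1.
\]
So the level $j$ makes $e$ low or high, $p_e$ exists, and $m(e)=j$ if $e$ is low. This proves (I1).

If $j=m(e)$, then $e$ is its own certificate. Otherwise $e$ is high, and $b_{p_h}(e)=j$ for some $h\in H$. By Lemma \ref{lem:shift}, the certificate of $h$ followed by $e$ is a certificate of $e$. This proves (I2).

Before the insertion, $b_p$ and $b_{p_H}$ agree on $H\cup\{e\}$, by (I3) and Lemma \ref{lem:key}. The insertion replaces both potentials by their maximum with $p_e$, so (I3) persists. Finally, (I4) for $e$ follows from Lemma \ref{lem:colour}, applied to the head of $e$ just before the insertion, and from the new bound $a_p(e)\ge j$.

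Each promotion or insertion gives an arc its first level or increases its level, and only two levels are possible. Each release decreases $|H|$. Hence Procedure \ref{proc} stops. The final potential has no conflict, so its colour classes form a partial $k$-colouring orthogonal to $\calP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In cases (1) and (2) we have $\lambda\le k+\max\{4,g\}$, so Theorem \ref{thm:main} applies. In case (3), the same inequality holds for every $k\ge3$. For $k\le2$, the conjecture holds for all digraphs \cite{GM,BH08}.
\end{proof}

\section{Remarks on the remaining cases}

\noindent
(1) By Corollary \ref{cor:main}, a counterexample to Berge's conjecture must have $k\ge3$ and $\lambda\ge k+5$. The smallest case left open is therefore $k=3$, $\lambda=8$.

\smallskip\noindent
(2) For $k=\lambda-5$, the proof of Lemma \ref{lem:levels} allows three levels for an arc on a triangle. An overtaken arc may then be needed in the certificate of another arc, and the proof of Lemma \ref{lem:overtaken} no longer applies.

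\smallskip\noindent
(3) For $k=\lambda-g-1$, there are only two levels, whatever the value of $g$. Our proof covers $g=3$, since Lemmas \ref{lem:acyclic} and \ref{lem:key} use that low arcs lie only on triangles. It would be interesting to extend it to $g\ge4$.

\end{document}
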